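# Left-Covariant First Order Differential Calculi on Quantum Flag Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:**
For every quantum flag manifold we classify the left-covariant first order differential calculi whose tangent space carries the classical isotropy representation. Here $q\ne1$ is positive or transcendental. Such calculi always exist. Each splits into a holomorphic and an antiholomorphic part, and either part is parametrized by the toric variety of a graph associahedron. The calculus is unique exactly when the parabolic subalgebra is maximal. We also determine all irreducible finite dimensional calculi, and we prove Matassa's conjecture on equivariant quantizations of the positive nilradical.

**MSC (2020):** 17B37, 46L87, 58B32.

## 0. Introduction

In Woronowicz' theory [18] a quantum space usually carries many covariant differential calculi. The irreducible quantum flag manifolds are an exception. Heckenberger and Kolb [7], [8] proved that each of them has exactly two irreducible finite dimensional covariant first order calculi, and that their sum deforms the classical calculus. Recent treatments are [1] and [17].

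Much less is known for the other flag manifolds. Ó Buachalla and Somberg [11] obtained a Dolbeault complex on the full flag manifolds of type $A$ from Lusztig's root vectors, and this approach is continued in [3] and [2]. Matassa [10] quantized the positive nilradical as a coideal compatible with a chain of Levi subalgebras, and derived first order calculi from it. His theorem excludes the types $F_4$, $E_7$ and $E_8$, where he constructs the components of degree at most three. He conjectured that it holds in all types. As far as we know, no classification was available beyond the irreducible case. We prove the conjecture and give the classification for all quantum flag manifolds.

Our starting point is an idea of Schmüdgen and Schüler [15]. They obtain calculi on $SL_q(N)$ from entries of the triangular matrices $L^\pm$ of the vector representation, corrected by diagonal factors so that they span a right coideal. For $SL_q(3)$ they find that each non-simple root vector may contain a free parameter. We apply their construction to the adjoint representation and use the column belonging to a vector $z$ of weight zero. This column has one entry for each positive root, whatever the type, and $z$ generalizes their parameter. The main work is to show that these columns and their degenerations give all solutions.

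Three further ingredients are borrowed. The classical model for the map $x\mapsto xz$ is the affine structure attached to a nonsingular derivation, cf. [14]. We describe elements by their values on words, as in [13]. The plan of Section 4, which goes through graded modules over the quantum flag manifold, comes from [7].

Section 1 collects facts on coideals and tangent spaces. In Section 2 we construct coideals $T_z$ indexed by the points of a toric variety. In Section 3 we show that there are no others with the same weights (Theorem 1) and deduce Matassa's conjecture (Theorem 2). In Section 4 we classify the calculi with classical isotropy representation (Theorem 3) and the irreducible calculi (Theorem 4). Section 5 gives examples and the limit $q\to1$. All results concern first order calculi.

We fix the following notation. Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin diagram $\Pi$, simple roots $\alpha_i$, fundamental weights $\varpi_i$ and positive roots $\Phi^+$. The number $q\in\mathbb C^\times$ is not a root of unity. In Section 4 it is in addition positive or transcendental. The algebra $U=U_q(\mathfrak g)$ and its subalgebras $U^\pm,U^0$ are those of [9], with
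$$\Delta K_i=K_i\otimes K_i,\qquad \Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The antipode is $\kappa$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Finite dimensional modules are of type 1. They are completely reducible and have the classical characters.

Fix a proper subset $S\subset\Pi$ and put $I=\Pi\setminus S$. Let $U_S$ be the Hopf subalgebra generated by $U^0$ and the $E_j,F_j$ with $j\in S$. Let $U_S^-$ be the subalgebra generated by these $F_j$. We write $\Phi_I$ for the set of positive roots whose support meets $I$. The *degree* of a weight $\sum n_i\alpha_i$ is $\sum_{i\in I}n_i$.

## 1. Coideals and quantum tangent spaces

We use the pairing of $U^-U^0$ with $U^+U^0$ from [9, 6.12–6.17]. It satisfies $(y,xx')=(\Delta y,x'\otimes x)$, and it is nondegenerate on each $U^-_{-\nu}\times U^+_\nu$ by [9, 8.30]. Define skew derivations $\partial_i,\partial_i'$ of $U^-$ and $\delta_i,\delta_i'$ of $U^+$ by
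$$(\partial_iy,x)=(y,E_ix),\quad(\partial'_iy,x)=(y,xE_i),\quad(y,\delta_ix)=(yF_i,x),\quad(y,\delta_i'x)=(F_iy,x).$$
In this normalization the formulas of [9, 6.17] read
$$E_iy-yE_i=\partial_i'(y)K_i^{-1}-K_i\partial_i(y),\qquad F_ix-xF_i=\delta_i(x)K_i-K_i^{-1}\delta_i'(x).\tag{1.1}$$
By nondegeneracy, only the scalars are annihilated by all $\partial_i$.

For $y\in U^-_{-\nu}$ we have $\Delta y\in\sum_\mu U^-_{-\mu}\otimes U^-_{\mu-\nu}K_\mu^{-1}$. The term with $\mu=\nu-\alpha_i$ is
$$(F_i,E_i)^{-1}\,\partial_iy\otimes F_iK_\mu^{-1}.\tag{1.2}$$
A subspace is called *graded* if it is the sum of its weight spaces.

**Lemma 1.** *A graded subspace $T\subseteq U^-$ is a right coideal, that is, $\Delta T\subseteq T\otimes U$, if and only if $\partial_iT\subseteq T$ for all $i$.*

**Proof.** Let $y$ be a weight vector. By nondegeneracy, the right coideal generated by $y$ is spanned by the elements $(y_{(2)},x)\,y_{(1)}$ with $x\in U^+$. For $x=E_{i_1}\cdots E_{i_m}$ this element is $\partial_{i_m}\cdots\partial_{i_1}y$. ∎

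Put
$$N=\{y\in U^-:\ \partial_j'y=0\text{ for all }j\in S\}.$$
This is a subalgebra. It is also a right coideal, since $\partial_i$ and $\partial'_j$ commute. Let $U$ act on itself by $\operatorname{ad}(u)y=u_{(2)}\,y\,\kappa^{-1}(u_{(1)})$. For $j\in S$ and $y\in N$ of weight $-\nu$, formula (1.1) gives
$$\operatorname{ad}(E_j)y=-K_j\,\partial_j(y)\,K_j^{-1},\qquad \operatorname{ad}(F_j)y=F_jy-q^{(\alpha_j,\nu)}yF_j.\tag{1.3}$$

Let $\mathcal O_q(G)$ be the Hopf algebra of matrix coefficients of finite dimensional $U$-modules. The *quantum flag manifold* is
$$B=\mathcal O_q(G/L_S)=\{b\in\mathcal O_q(G):\ b(xu)=b(x)\varepsilon(u)\text{ for }x\in U,\ u\in U_S\}.$$
It is graded by the spaces $B_\gamma=\{b:\ b(K_ix)=q^{(\alpha_i,\gamma)}b(x)\text{ for all }i,x\}$. The algebras $U$ and $B$ act from the left on the dual space $B^*$ by
$$(x\varphi)(b)=\varphi\big(b(x\,\cdot)\big),\qquad (R_b\varphi)(c)=\varphi(cb).$$
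A functional of weight $\nu$ vanishes on $B_\gamma$ for $\gamma\neq\nu$. For $b\in B_\gamma$ the operator $R_b$ lowers weights by $\gamma$.

We write $\bar x=x\varepsilon$ for the restriction of $x\in U$ to $B$, and $\bar U,\bar U^\pm$ for the images of $U,U^\pm$. Then
$$R_b\bar x=b(x_{(2)})\,\overline{x_{(1)}},\qquad \overline{\operatorname{ad}(u)x}=u\bar x\quad(u\in U_S).\tag{1.4}$$

A *quantum tangent space* is a finite dimensional $U_S$-submodule $\mathcal X\subset B^*$ such that its elements vanish at $1$ and $\mathbb C\varepsilon\oplus\mathcal X$ is stable under all $R_b$. By [6, Corollary 5], isomorphism classes of $n$-dimensional left-covariant first order differential calculi (FODC) over $B$ correspond bijectively to $n$-dimensional quantum tangent spaces. This is the counterpart for $B$ of [15, Lemma 1]. A calculus is *irreducible* if its tangent space is minimal among the nonzero ones.

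**Lemma 2.** (i) *If a subspace $C\subseteq B^*$ is stable under $U_S$ and all $R_b$, then $\{y\in N:\bar y\in C\}$ is a graded right coideal.*

(ii) *The map $y\mapsto\bar y$ is a bijection from $N$ onto $\bar U^-$. Moreover, $U^-=N\oplus\sum_{j\in S}U^-F_j$ and $U^-=NU_S^-$.*

**Proof.** (i) The space is graded because $C$ is stable under $U^0$. For $j\in S$ it is stable under $\partial_j$ by (1.3) and (1.4).

Let $i\in I$. The tensor product of a highest weight vector of weight $\varpi_i$ and a lowest weight vector of weight $-\varpi_i$ is $U_S$-invariant and is not annihilated by $F_i$. So there is $b\in B_{-\alpha_i}$ with $b(F_i)=(F_i,E_i)$. By (1.2) and (1.4),
$$R_b\bar y=\overline{\partial_iy}\quad\text{for all }y\in U^-.\tag{1.5}$$
Now apply Lemma 1.

(ii) Every nonzero graded right coideal in $U^-$ contains $1$, and $\bar1\ne0$. Hence (i) with $C=0$ gives injectivity. The space $\sum_{j\in S}U^-F_j$ is mapped to zero, so it meets $N$ trivially. Since $N$ is the annihilator of $\sum_{j\in S}U^+E_j$, the two spaces have complementary dimensions in each weight. This proves the direct sum decomposition and surjectivity. The last equality follows by induction on the height. ∎

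## 2. Coideals from the adjoint representation

We say that a graded right coideal $T\subset U^-$ is *of type $S$* if its weights are $0$ and the $-\beta$ with $\beta\in\Phi_I$, each with multiplicity one.

Let $V$ be the simple $U$-module whose highest weight is the highest root. For $\beta\in\Phi^+$ choose a vector $v_\beta$ spanning $V_\beta$, and let $v_\beta^*$ be the corresponding coordinate functional. If $\beta\neq\alpha_i$, the $\alpha_i$-string through $\beta$ has one dimensional weight spaces, so it is a simple $U_{q_i}(sl_2)$-module. Thus $E_iv_\beta\ne0$ and $F_iv_{\beta+\alpha_i}\neq0$ whenever $\beta+\alpha_i$ is a root.

For $z\in V_0$ write $E_iz=z_iv_{\alpha_i}$. The map $z\mapsto(z_i)$ is injective because $V$ is simple. As $\dim V_0=|\Pi|$, it identifies $V_0$ with $\mathbb C^\Pi$. The vectors in the subspace $\mathbb C^I$ are $U_S$-invariant.

For $\beta\in\Phi^+$ and $z\in V_0$ define $Y_\beta(z)\in U^-_{-\beta}$ by
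$$(Y_\beta(z),x)=v_\beta^*(xz),\qquad x\in U^+_\beta .$$
Up to conventions, these are entries of an $L$-matrix of $V$ with the diagonal factor removed, as in [15, Section 5].

Call $j$ a *descent* of $\beta$ if $\beta-\alpha_j\in\Phi^+$. The definition shows that, for non-simple $\beta$,
$$\partial_jY_\beta(z)=\begin{cases}c_{\beta,j}\,Y_{\beta-\alpha_j}(z)&\text{if $j$ is a descent of $\beta$},\\0&\text{otherwise,}\end{cases}\tag{2.1}$$
where $c_{\beta,j}\neq0$ does not depend on $z$.

For a word $w=(i_1,\dots,i_m)$ put $E_w=E_{i_m}\cdots E_{i_1}$. We call $w$ a *path* if all partial sums $\alpha_{i_1}+\dots+\alpha_{i_l}$ are roots. If the total sum is $\beta$, then
$$(Y_\beta(z),E_w)=z_{i_1}c_w,\tag{2.2}$$
where $c_w$ does not depend on $z$, and $c_w\ne0$ if and only if $w$ is a path.

Write $\gamma\le\beta$ if $\beta-\gamma$ is a sum of simple roots or zero.

**Lemma 3.** *Let $\gamma\le\beta$ be positive roots. Then one can pass from $\gamma$ to $\beta$ within $\Phi^+$ by adding simple roots one at a time. Consequently, a graded right coideal containing $Y_\beta(z)$ contains $Y_\gamma(z)$. Moreover, $Y_\beta(z)=0$ if and only if $z_i=0$ for all $i\in\operatorname{supp}\beta$.*

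**Proof.** The first statement is well known. If $\gamma\neq\beta$, some $\alpha_i$ occurring in $\beta-\gamma$ satisfies $(\beta-\gamma,\alpha_i)>0$. Then $\beta-\alpha_i$ or $\gamma+\alpha_i$ is a root between $\gamma$ and $\beta$, and we use induction. The second statement follows from (2.1). The third follows from (2.2), because every $i\in\operatorname{supp}\beta$ is the first letter of a path with sum $\beta$. ∎

A *tube* is a nonempty intersection of $I$ with a connected subset of $\Pi$. Join two elements of $I$ by an edge if no other element of $I$ lies between them in $\Pi$. The tubes are the connected subsets of this graph.

For $\beta\in\Phi_I$ the set $J(\beta)=I\cap\operatorname{supp}\beta$ is a tube. Conversely, for a tube $J$ let $\beta_J$ be the sum of the simple roots in the smallest connected subset of $\Pi$ containing $J$. Then $\beta_J$ is a root with $J(\beta_J)=J$, and $\beta_J\le\beta$ whenever $J\subseteq J(\beta)$.

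Let $\mathcal Z_S$ be the set of families
$$z=([z_J])\in\prod_{J\text{ tube}}\mathbb P(\mathbb C^J)\quad\text{such that}\quad z_J|_{J'}\in\mathbb Cz_{J'}\ \text{ for all tubes }J'\subset J.\tag{2.3}$$
The restriction $z_J|_{J'}$ is allowed to be zero. Thus $\mathcal Z_S$ is a projective variety. It contains the torus $(\mathbb C^\times)^I/\mathbb C^\times$, embedded by restricting a vector to all tubes.

This torus is dense. Indeed, given $z$, let $J_1,\dots,J_s$ be the connected components of the zero set of $z_I$. By induction on the number of vertices, the family $([z_J])_{J\subseteq J_a}$ is the limit as $t\to0$ of a polynomial curve $z_a(t)\in\mathbb C^{J_a}$ with no identically vanishing coordinate. Then $z$ is the limit of $z_I+t\sum_az_a(t)$.

Hence $\mathcal Z_S$ is a wonderful model in the sense of [5]. It is the smooth toric variety of dimension $|I|-1$ whose polytope is the graph associahedron [4], [12] of our graph on $I$. The proofs below use only the description (2.3).

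For $z\in\mathcal Z_S$ we extend each $z_J$ by zero to an element of $\mathbb C^I\subseteq V_0$ and put
$$T_z=\mathbb C1\oplus\bigoplus_{\beta\in\Phi_I}\mathbb C\,Y_\beta(z_{J(\beta)}).$$

**Lemma 4.** *$T_z$ is a right coideal of type $S$. It is contained in $N$ and stable under $\operatorname{ad}(U_S)$. The map $z\mapsto T_z$ is injective.*

**Proof.** Let $\beta\in\Phi_I$, $\zeta=z_{J(\beta)}$ and $Y=Y_\beta(\zeta)$. By Lemma 3, $Y$ is nonzero and the line $\mathbb CY$ determines $[\zeta]$. This gives the weights of $T_z$ and the injectivity.

Let $j$ be a descent of $\beta$. If $\beta-\alpha_j\in\Phi_I$, then $Y_{\beta-\alpha_j}(\zeta)\in T_z$ by (2.3). Otherwise this element is zero. So $T_z$ is a right coideal by (2.1) and Lemma 1.

Now let $j\in S$. Since $E_j\zeta=0$, we have $\partial_j'Y=0$. Thus $T_z\subset N$, and $\operatorname{ad}(E_j)Y\in T_z$ by (1.3). Apply the second formula of (1.1) to $\zeta$, with $x\in U^+_{\beta+\alpha_j}$. As $F_j\zeta=0$ and $K_j\zeta=\zeta$, we get
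$$v_\beta^*(F_jx\zeta)=\big(YF_j-q^{-(\alpha_j,\beta)}F_jY,\ x\big)=-q^{-(\alpha_j,\beta)}\big(\operatorname{ad}(F_j)Y,\ x\big).$$
If $\beta+\alpha_j$ is not a root, this shows that $\operatorname{ad}(F_j)Y=0$. Otherwise it shows that $\operatorname{ad}(F_j)Y$ is a multiple of $Y_{\beta+\alpha_j}(\zeta)$. That element lies in $T_z$ because $J(\beta+\alpha_j)=J(\beta)$. ∎

Let $N_m$ be the part of $N$ of degree $-m$. The next fact is standard, but it now has a short proof.

**Lemma 5.** *For $i\in I$ the $U_S$-module $N^{(i)}=\operatorname{ad}(U_S)F_i$ is simple. These modules generate the algebra $N$. In particular, $N_1=\bigoplus_{i\in I}N^{(i)}\subset T_z$ and $N_m=(N_1)^m$.*

**Proof.** We have $F_i\in T_z$, so $N^{(i)}$ is a finite dimensional subspace of $T_z\subset N$. It is generated by a highest weight vector, hence it is simple.

Let $N'\subseteq N$ be the subalgebra generated by the $N^{(i)}$. By (1.3), $F_jN'\subseteq N'+N'F_j$ for $j\in S$. Therefore $N'U_S^-$ is a left ideal of $U^-$ containing $1$. It follows that $U^-=N'+\sum_{j\in S}U^-F_j$, and Lemma 2(ii) gives $N'=N$. ∎

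## 3. Classification of the coideals and Matassa's conjecture

We number the simple roots as Bourbaki does. In type $F_4$ a root is denoted by its four coefficients.

**Lemma 6.** *Let $a\ne b$ be descents of $\beta\in\Phi^+$, and assume that $\gamma=\beta-\alpha_a-\alpha_b\neq0$. Then $\gamma\in\Phi^+$. After possibly interchanging $a$ and $b$, one of the following holds.*

(A) *$\alpha_a$ and $\alpha_b$ are orthogonal.*

(B) *$\alpha_a$ and $\alpha_b$ span a system of type $A_2$, and $\beta+\alpha_a$ is a root whose only descent is $a$.*

(C) *$\mathfrak g$ is of type $F_4$, $\beta=1121$ and $\{a,b\}=\{3,4\}$.*

**Proof.** We have $E_aF_bv_{\beta-\alpha_a}=F_bE_av_{\beta-\alpha_a}\neq0$. So $\gamma$ is a weight of $V$, and its coefficients are nonnegative. Hence $\gamma\in\Phi^+$.

Assume now that $a$ and $b$ are adjacent. Note that $\beta$ has height at least three.

In the simply laced types, $(\beta,\alpha_a^\vee)=(\beta,\alpha_b^\vee)=1$ would force $\beta=\alpha_a+\alpha_b$. In type $G_2$ only $\alpha_1+\alpha_2$ has two descents.

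In types $B_n$ and $C_n$ the descents of $e_i-e_j$ lie in $\{i,j-1\}$. Those of $e_i$ lie in $\{i,n\}$, and those of $2e_i$ in $\{i\}$. Adjacent descents occur for these roots only in height two. The descents of $e_i+e_j$ with $i<j$ lie in $\{i,j\}$, so we must have $j=i+1$. In type $B_n$ the index $i$ is then not a descent. In type $C_n$ we get $\beta=e_a+e_{a+1}$ and $b=a+1\le n-1$. This is case (B), with $\beta+\alpha_a=2e_a$.

In type $F_4$ the roots of height at least three are the following, with their descents as subscripts:
$$1110_{13},\ 0120_{3},\ 0111_{24},\ 1120_{13},\ 1111_{14},\ 0121_{34},\ 1220_{2},\ 1121_{134},\ 0122_{4},$$
$$1221_{24},\ 1122_{14},\ 1231_{3},\ 1222_{24},\ 1232_{34},\ 1242_{3},\ 1342_{2},\ 2342_{1}.$$
Adjacent descents occur only for $0121$, $1232$ and $1121$. The first two belong to case (B), with $a=4$ and $a=3$ respectively. The third is case (C). ∎

**Theorem 1.** *The map $z\mapsto T_z$ is a bijection from $\mathcal Z_S$ onto the set of right coideals of type $S$. In particular, every such coideal is stable under $\operatorname{ad}(U_S)$.*

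**Proof.** By Lemma 4 only surjectivity remains. Let $T$ be of type $S$, and let $y_\beta$ span $T_{-\beta}$.

*Step 1.* Assume $S=\emptyset$. We show by induction on the height of $\beta$ that $y_\beta=Y_\beta(z)$ for some $z\in V_0$. This is clear for simple roots, so let $\beta$ be non-simple.

If $j$ is not a descent, then $\partial_jy_\beta=0$, since $T$ has no vector of that weight. If $j$ is a descent, then $\partial_jy_\beta\in\mathbb Cy_{\beta-\alpha_j}$. By induction and (2.1) there is a vector $z^j$, with coordinates indexed by $\operatorname{supp}(\beta-\alpha_j)$, such that $\partial_jy_\beta=\partial_jY_\beta(z^j)$. By (2.2),
$$(y_\beta,E_w)=z^j_k\,c_w\tag{3.1}$$
for every word $w$ with sum $\beta$, first letter $k$ and last letter $j$.

We claim that $z^a_k=z^b_k$ whenever both sides are defined and $a\neq b$. In this situation $k$ lies in the support of $\gamma=\beta-\alpha_a-\alpha_b$, so Lemma 6 applies. By Lemma 3 there is a path $w$ with first letter $k$ and sum $\gamma$. Both $wab$ and $wba$ are paths.

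In case (A) we have $E_{wab}=E_{wba}$. Hence $c_{wab}=c_{wba}\neq0$, and the claim follows from (3.1).

In case (B) put $\eta=\beta+\alpha_a$. All $\partial_j$ with $j\ne a$ annihilate $y_\eta$. So $\partial_ay_\eta$ is a *nonzero* multiple of $y_\beta$. Multiply the Serre relation
$$E_a^2E_b-(q_a+q_a^{-1})E_aE_bE_a+E_bE_a^2=0$$
on the right by $E_w$ and pair it with $y_\eta$. The last term contributes zero because $\partial_by_\eta=0$. We obtain
$$(y_\beta,E_{wba})=(q_a+q_a^{-1})\,(y_\beta,E_{wab}).$$
By (2.1) the same argument applies to $Y_\eta(z)$ and $Y_\beta(z)$ for any $z$. It gives $c_{wba}=(q_a+q_a^{-1})c_{wab}$. Now (3.1) yields the claim.

In case (C) the index $1$ is also a descent, and $\alpha_1$ is orthogonal to $\alpha_3$ and $\alpha_4$. If $k\neq1$, then $z^1_k$ is defined and $z^3_k=z^1_k=z^4_k$ by case (A). If $k=1$, we use the relation
$$\big(E_3^2E_4-(q_3+q_3^{-1})E_3E_4E_3+E_4E_3^2\big)E_2E_1=0.$$
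The word $12433$ is not a path, while $12343$ and $12334$ are paths. From (2.2) and (3.1) we get
$$c_{12334}=(q_3+q_3^{-1})\,c_{12343},\qquad z_1^4\,c_{12334}=(q_3+q_3^{-1})\,z_1^3\,c_{12343}.$$
So $z^3_1=z^4_1$, and the claim is proved.

Thus the $z^j$ are restrictions of a single $z\in\mathbb C^\Pi$. Then all $\partial_j$ annihilate $y_\beta-Y_\beta(z)$, and this element is zero.

*Step 2.* Let $S$ be arbitrary. Adjoin to $T$ the elements $Y_\beta(1,\dots,1)$ for the positive roots $\beta$ supported in $S$. By (2.1) the result is a right coideal of type $\emptyset$. Step 1 gives $y_\beta=Y_\beta(z_\beta)$ for $\beta\in\Phi_I$, with $0\ne z_\beta\in\mathbb C^{\operatorname{supp}\beta}$.

By Lemma 3, $Y_\gamma(z_\beta)\in T$ for all positive roots $\gamma\le\beta$. Taking $\gamma=\alpha_k$ with $k\in S$, we see that $z_\beta\in\mathbb C^{J(\beta)}$. Taking $\gamma\in\Phi_I$, we see that
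$$z_\beta|_{J(\gamma)}\in\mathbb Cz_\gamma .$$
Put $z_J=z_{\beta_J}$. Since $\beta_{J(\beta)}\le\beta$, we have $[z_\beta]=[z_{J(\beta)}]$. Since $\beta_{J'}\le\beta_J$ for $J'\subset J$, condition (2.3) holds. Hence $T=T_z$. ∎

We turn to the conjecture stated in [10, Section 1]. For this purpose $\mathfrak g$ may be any semisimple Lie algebra. Enumerate its Dynkin diagram as $i_1,\dots,i_r$ and put $S_k=\{i_1,\dots,i_{k-1}\}$. Let $\mathfrak n_k$ be the sum of the root spaces of those $\beta\in\Phi^+$ with $i_k\in\operatorname{supp}\beta\subseteq S_{k+1}$. Its components $\mathfrak n_{k,m}$ are indexed by the coefficient $m$ of $\alpha_{i_k}$.

**Theorem 2.** *For every semisimple $\mathfrak g$ and every enumeration there is a unique subspace $\mathfrak n^q=\mathfrak n_1^q\oplus\dots\oplus\mathfrak n^q_r$ of $U^+$ with the following properties for all $k$.*

(a) *$\mathfrak n_k^q$ is a $U_{S_k}$-module under $u\triangleright x=u_{(1)}x\kappa(u_{(2)})$ and has the character of $\mathfrak n_k$.*

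(b) *$\mathfrak n^q_{k,m}\subseteq(\mathfrak n^q_{k,1})^m$ for all $m$.*

(c) *$\Delta(\mathbb C\oplus\mathfrak n^q_k)\subseteq U^+U^0\otimes(\mathbb C\oplus\mathfrak n^q_k)$.*

*Among graded subspaces, $\mathfrak n_k^q$ is already determined by its character and (c).*

**Proof.** Fix $k$. All weights of $\mathfrak n_k$ are supported in the connected component of $S_{k+1}$ containing $i_k$. The generators $E_j,F_j$ of the other components act by zero on the corresponding weight spaces of $U^+$. So we may assume that this component is $\Pi$ and that $I=\{i_k\}$.

Let $\omega$ be the algebra automorphism which interchanges $E_i$ with $F_i$ and inverts $K_i$. It reverses the comultiplication, and $\omega(u\triangleright x)=\operatorname{ad}(\omega u)(\omega x)$. Hence a graded subspace $\mathfrak n_k^q$ with the prescribed character satisfies (c) if and only if $\mathbb C\oplus\omega(\mathfrak n_k^q)$ is a right coideal of type $S$.

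Since $\mathcal Z_S$ is a point, Theorem 1 gives exactly one such subspace. It satisfies (a) by Lemma 4 and (b) by Lemma 5. ∎

The proofs of Theorems 1 and 2 remain valid over the field $\mathbb C(q)$, which is used in [10].

## 4. Left-covariant differential calculi on $\mathcal O_q(G/L_S)$

In this section $q$ is positive or transcendental. To exchange the roles of $U^+$ and $U^-$ we use the Hopf algebra isomorphism
$$\sigma:U_{q^{-1}}(\mathfrak g)\to U_q(\mathfrak g),\qquad K_i\mapsto K_i,\quad E_i\mapsto F_iK_i,\quad F_i\mapsto K_i^{-1}E_i.$$
It identifies the two versions of $U_S$, $B$ and $\bar U$. It changes the signs of all weights and interchanges $\bar U^+$ with $\bar U^-$.

A tangent space consists a priori of arbitrary functionals on $B$. We show first that they come from $U$. For irreducible flag manifolds this was proved in [7].

**Lemma 7.** *Let $C\subset B^*$ be a finite dimensional subspace which is stable under $U^0$ and all $R_b$. Then $C\subset\bar U$.*

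**Proof.** Using $\sigma$, we may assume that $q>1$ or that $q$ is transcendental. The annihilator of $C$ in $B$ is graded, so $C$ is graded.

Let $\lambda=n\sum_{i\in I}\varpi_i$, and let $H$ be the simple module of highest weight $\lambda$. Choose a basis of vectors $h_k$ of weights $\mu_k$, with $\mu_1=\lambda$. Let $h_k^*$ be the dual basis and $u_{kl}$ the matrix coefficients. The projection $p=h_1\otimes h_1^*$ is a $U_S$-invariant vector of $\operatorname{End}H=H\otimes H^*$. Therefore the elements
$$P_{kl}=u_{k1}\,\kappa(u_{1l}),\qquad P_{kl}(x)=(x\cdot p)_{kl},$$
belong to $B_{\mu_k-\mu_l}$. Let $2\rho$ be the sum of the positive roots. The antipode axiom and the identity $\kappa^2(x)=K_{2\rho}^{-1}xK_{2\rho}$ give
$$\sum_lP_{kl}P_{lm}=P_{km},\qquad\sum_kq^{(2\rho,\lambda-\mu_k)}P_{kk}=1.\tag{4.1}$$

Let $B(n)$ be the span of the $P_{kl}$. These spaces increase with $n$ and exhaust $B$, cf. [16], [7]. We recall the reason. For a finite dimensional module $W$, the module maps $H\otimes H^*\to W$ correspond by restriction to the $U^+U^0$-maps $h_1\otimes H^*\to W$. The $U^+$-module $H^*$ is generated by $h_1^*$ with defining relations $E_i^{(\lambda,\alpha_i^\vee)+1}h_1^*=0$. So $p$ can be mapped to any vector of weight zero satisfying these relations. A given $U_S$-invariant vector satisfies them for all large $n$, and the projection belonging to $n-1$ satisfies them too.

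Let $e_{kl}$ be the matrix units. By (4.1), the operator $\mathcal P=\sum_{k,l}e_{kl}\otimes R_{P_{kl}}$ on $H\otimes C$ is idempotent. It preserves weights. Let $m_\nu$ be its rank on the weight space $(H\otimes C)_\nu$. Computing the trace of $\mathcal P\,(K_{2\rho}^{-1}\otimes K_{2\rho}^{-1})$ with the second identity in (4.1), we find
$$\sum_\nu m_\nu\,q^{(2\rho,\lambda-\nu)}=\operatorname{Tr}_C\big(K_{2\rho}^{-1}\big).$$
The right side is independent of $n$, and the $m_\nu$ are nonnegative integers. So the numbers $(2\rho,\lambda-\nu)$ with $m_\nu\ne0$ have an upper bound independent of $n$. For $q>1$ this follows from positivity. For transcendental $q$ it follows by comparing coefficients.

If $R_{P_{kl}}$ is nonzero on $C$, then $m_\nu\neq0$ for some $\nu$ which differs from each of $\mu_k$ and $\mu_l$ by a weight of $C$. Hence there is an integer $t$, independent of $n$, such that $R_{P_{kl}}$ vanishes on $C$ unless both $\lambda-\mu_k$ and $\lambda-\mu_l$ have height at most $t$.

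Let $U^\pm_{\le s}$ be the span of the products of at most $s$ generators of $U^\pm$, and put
$$W_s=U^-_{\le s}h_1\otimes U^+_{\le t}h_1^*.$$
Let $\varphi\in C$. Since $\varphi(P_{kl})=(R_{P_{kl}}\varphi)(1)$, the matrix $(\varphi(P_{kl}))$ lies in $W_t$. We have $W_0=U^+_{\le t}\cdot p$, and the formula for $\Delta F_i$ gives $W_{s+1}\subseteq W_s+\sum_iF_iW_s$. So this matrix equals $x\cdot p$ for some $x\in U^-_{\le t}U^+_{\le t}$. In other words, $\bar x=\varphi$ on $B(n)$.

As $n$ grows, the sets of such $x$ form a decreasing sequence of nonempty affine subspaces of a fixed finite dimensional space. They have a common point $x$, and $\varphi=\bar x$. ∎

Next we separate the two halves of a tangent space. By (1.1), $\bar U^+$ is stable under $U_S$. So Lemma 2(ii) gives
$$\bar U=\sum_{m,n\ge0}N_m\bar U^+_n,$$
where $\bar U_n^+$ is the part of $\bar U^+$ of degree $n$. We have $N_0=\mathbb C$ and $\bar U_0^+=\mathbb C\varepsilon$.

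Let $B'$ be the sum of the spaces $B_\gamma$ with $\gamma$ of degree $-1$. For $b\in B'$ the operator $R_b$ raises degrees by one and annihilates $\varepsilon$.

**Lemma 8.** *Let $\varphi\in\bar U$ be nonzero and homogeneous of degree $d$. Let $n$ be minimal with $\varphi\in N\bar U^+_{\le n}$, and put $m=n-d\ge0$. Then there are $b_1,\dots,b_m\in B'$ such that $R_{b_m}\cdots R_{b_1}\varphi\ne0$.*

**Proof.** For $b\in B'$ put $D_by=b(y_{(2)})\,y_{(1)}$. This maps $N_l$ into $N_{l-1}$, and $\overline{D_by}=R_b\bar y$.

We claim that the $D_b$ have no common kernel on $N_l$ for $l\geq1$. Under the bijection of Lemma 2(ii), this kernel consists of the elements of $\bar N_l$ which vanish on $BB'$. It is therefore a $U_S$-module. If it is nonzero, it contains a weight vector $\bar y\ne0$ annihilated by all $E_j$ with $j\in S$. Then $\partial_jy=0$ for $j\in S$ by (1.3), and $\partial_iy=0$ for $i\in I$ by (1.5). So $y$ is a scalar, which contradicts $l\ge1$.

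For $\xi\in\bar U_k^+$ we have $\Delta\xi\in\xi\otimes\varepsilon+\bar U^+_{<k}\otimes\bar U^+$. As $N$ is a right coideal, it follows that
$$R_b(y\xi)\in(D_by)\,\xi+N\bar U^+_{<k},\qquad y\in N.\tag{4.2}$$

Modulo $N\bar U^+_{<n}$ write $\varphi\equiv\sum_ay_a\xi_a$, with nonzero $y_a\in N_m$ and linearly independent $\xi_a\in\bar U_n^+$. The sum is not empty, by the minimality of $n$. By the claim we can choose $b_1,\dots,b_m$ so that the scalars $c_a=D_{b_m}\cdots D_{b_1}y_a$ are not all zero. Then (4.2) gives
$$R_{b_m}\cdots R_{b_1}\varphi\in\sum_ac_a\xi_a+N\bar U^+_{<n}.$$
The first summand is nonzero of degree $n$, and $N\bar U^+_{<n}$ lies in degrees less than $n$. ∎

For $z\in\mathcal Z_S$ let $\mathcal X_z^-$ be the span of the functionals $\overline{Y_\beta(z_{J(\beta)})}$, $\beta\in\Phi_I$. By (1.4), Lemma 2(ii) and Lemma 4, it is a quantum tangent space with the weights $-\beta$, $\beta\in\Phi_I$, and it determines $z$. The same construction for $q^{-1}$, transported by $\sigma$, gives a quantum tangent space $\mathcal X_z^+$ with the weights $\beta\in\Phi_I$.

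We say that a FODC has *classical isotropy representation* if its tangent space has the weights $\pm\beta$, $\beta\in\Phi_I$, each with multiplicity one. This is the character of the classical complexified tangent space $\mathfrak g/\mathfrak l_S$.

**Theorem 3.** *The left-covariant FODC over $\mathcal O_q(G/L_S)$ with classical isotropy representation are, up to isomorphism, exactly those with tangent spaces*
$$\mathcal X_z^-\oplus\mathcal X_{z'}^+,\qquad(z,z')\in\mathcal Z_S\times\mathcal Z_S.$$
*Different pairs give non-isomorphic calculi. In particular, such a calculus exists on every quantum flag manifold, and it is unique if and only if $|I|=1$. Likewise, the $\mathcal X^-_z$ are the only tangent spaces with the weights $-\beta$, $\beta\in\Phi_I$, each occurring once.*

**Proof.** Let $\mathcal X$ be a tangent space with one of the two characters in question, and put $C=\mathbb C\varepsilon\oplus\mathcal X$. By Lemma 7, $C\subset\bar U$. The part of $C$ of degree zero is $\mathbb C\varepsilon$.

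Let $0\neq\varphi\in\mathcal X$ have degree $d<0$. Any product of $-d$ operators $R_b$ with $b\in B'$ maps $\varphi$ into $\mathbb C\varepsilon$, and any longer product annihilates it. So Lemma 8 gives $n-d\le-d$. This means that $n=0$ and $\varphi\in\bar N$.

By Lemma 2, the space $\{y\in N:\bar y\in C\}$ is therefore a right coideal of type $S$. By Theorem 1 it equals $T_z$ for a unique $z$. Thus the part of $\mathcal X$ of negative degree is $\mathcal X_z^-$. The part of positive degree, if present, is treated by applying the same argument to $q^{-1}$.

Conversely, $\mathcal X_z^-\oplus\mathcal X^+_{z'}$ is a tangent space with the required weights. Finally, $\mathcal Z_S$ is nonempty, and it is a single point if and only if $|I|=1$. ∎

The same two lemmas extend the classification of irreducible calculi in [7] to all flag manifolds.

**Theorem 4.** *There are exactly $2|I|$ irreducible finite dimensional left-covariant FODC over $\mathcal O_q(G/L_S)$. Their tangent spaces are the spaces $\bar N^{(i)}$, $i\in I$, and their counterparts under $\sigma$.*

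**Proof.** Put $B^+=\ker\varepsilon|_B$. Let $Q$ be the space of those $\varphi\in\bar U$ which vanish on $1$ and on $(B^+)^2$. It is a $U_S$-module, and each of its finite dimensional submodules is a tangent space.

Let $\mathcal X\neq0$ be a tangent space. Then $\mathcal X\subset\bar U$ by Lemma 7. The spaces $\sum_{m+n\le k}N_m\bar U_n^+$ form a coalgebra filtration of $\bar U$ which starts with $\mathbb C\varepsilon$. So each $R_b$ with $b\in B^+$ lowers the filtration. If $0\ne\varphi\in\mathcal X$ has minimal filtration degree, then $R_b\varphi\in\mathbb C\varepsilon$ for all $b\in B^+$. Hence $\varphi\in Q$. It follows that the minimal nonzero tangent spaces are the simple submodules of $Q$.

Let $0\neq\varphi\in Q$ have degree $d\le0$, and take $m,n$ as in Lemma 8. Since $R_b\varphi\in\mathbb C\varepsilon$ for $b\in B'$, either $m=0$, or $m=1$ and $n=0$. In the first case $n=d=0$ and $\varphi\in\mathbb C\varepsilon$, contrary to $\varphi(1)=0$. So $\varphi\in\bar N_1$. Conversely, the filtration shows that $\bar N_1\subseteq Q$. Positive degrees are treated with $\sigma$.

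By Lemma 5, $Q$ is thus the direct sum of the $2|I|$ simple modules in the statement. Their sets of weights are disjoint, so $Q$ has no other simple submodules. ∎

## 5. Examples and the classical limit

For $|I|=2$ we have $\mathcal Z_S=\mathbb P^1$. For the full flag manifold of $SL_q(3)$, the map $z\mapsto Y_{\alpha_1+\alpha_2}(z)$ is an isomorphism onto the two dimensional space $U^-_{-\alpha_1-\alpha_2}$. So the non-simple root vector can be chosen freely, and the two parameters of [15, Section 3] are affine coordinates on $\mathbb P^1\times\mathbb P^1$. By Theorem 3 that family, completed at infinity, contains all calculi with classical isotropy representation on this flag manifold.

For the full flag manifold of type $A_r$ the polytope of $\mathcal Z_\emptyset$ is the associahedron of dimension $r-1$. In type $D_4$, with $S$ the central vertex, the graph on $I$ is a triangle and the polytope is a hexagon.

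The spaces of Theorem 2 are torus fixed points of $\mathcal Z_\emptyset$. Indeed, $\mathbb C\oplus\omega(\mathfrak n^q)=T_z$, where $z_J$ is the coordinate vector of the last element of $J$ in the enumeration.

To describe the limit $q\to1$, choose a basis of $V$ which specializes to a Chevalley basis of $\mathfrak g$, as in [9, Chapter 5A]. Normalize it so that $v_{\alpha_i}$ tends to the Chevalley generator $e_i$, and keep the coordinates $z_i$ fixed. The PBW monomials $E^{\mathbf m}$ and $F^{\mathbf m}$ are dual bases up to scalars [9, 8.29–8.30], so
$$Y_\beta(z)=\sum_{\mathbf m}\frac{v_\beta^*(E^{\mathbf m}z)}{(F^{\mathbf m},E^{\mathbf m})}\,F^{\mathbf m}.$$
At $q=1$ the denominator has a pole whose order is the number of root vectors in the monomial. After division by $q-q^{-1}$, only the monomial consisting of a single root vector survives.

Hence, for $\beta=\sum n_i\alpha_i$, the element $(q-q^{-1})^{-1}Y_\beta(z)$ tends to $\sum_in_iz_i$ times a nonzero vector of $\mathfrak g_{-\beta}$. If every $z_J$ has nonnegative real coordinates, all these factors are nonzero, and $\mathcal X_z^\pm$ tend to the two classical nilradicals. This applies in particular to the unique calculus for a maximal parabolic subalgebra.

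**Remark.** We make no assertion about forms of higher degree. Their spaces can be smaller than the classical ones, as Schmüdgen and Schüler showed for $SL_q(3)$ in [15, Lemma 4].
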